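\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\def\ep{\varepsilon}
\def\R{\mathbb{R}}

\begin{document}
\title{Sharp asymptotics for the interface of a Rabi coupled condensate in the whole segregation range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heteroclinic solution that describes the interface in a two-component Bose-Einstein condensate with intercomponent coupling $\Lambda$ and Rabi frequency $\omega$. We give one explicit profile, running along a conic, and determine its distance from the solution up to absolute constants in the whole range $\Lambda>1$, $0\le\omega<(\Lambda-1)/2$. The optimal rates in the strong and weak separation limits follow, uniformly in $\omega$. We also identify the leading term of the error in every limiting regime. For large $\Lambda$ there is a crossover at $\omega\sim\sqrt\Lambda$, governed by a family of inner problems which we show to be uniquely solvable.
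\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem}
Two hyperfine states of a Bose-Einstein condensate separate when they repel each other strongly enough. A coherent Rabi coupling works in the opposite direction, and leaves a minority of each state in the region occupied by the other; see \cite{DMZ,AS19} for the physical background. Across a flat interface, the wave functions are critical points of the energy
\[
\int_\R\left\{\frac{u'^2+v'^2}{2}+\frac{(1-u^2-v^2)^2}{4}+\frac{\Lambda-1}{2}(uv-c)^2\right\}dx,
\qquad c=\frac{\omega}{\Lambda-1},
\]
where $\Lambda$ is the intercomponent coupling and $\omega$ is the Rabi frequency. They are positive solutions of
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u''=u^3-u+\Lambda v^2u-\omega v,\\[2pt]
v''=v^3-v+\Lambda u^2v-\omega u,
\end{array}\right.
\end{equation}
with
\begin{equation}\label{bc}
(u,v)(-\infty)=(\bar u,\bar v),\qquad (u,v)(+\infty)=(\bar v,\bar u),\qquad u(0)=v(0).
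\end{equation}
Here $0\le\bar u<\bar v$ are determined by $\bar u^2+\bar v^2=1$ and $\bar u\bar v=c$, and the last condition fixes the translation. Throughout the paper we only assume
\begin{equation}\label{range}
\Lambda>1,\qquad 0\le c<\tfrac12 .
\end{equation}

For $\omega=0$, existence, uniqueness and monotonicity were established in \cite{ABCP,AS17,FSS}. The limit $\Lambda\to1$ was studied in \cite{So}. The limit $\Lambda\to\infty$ was studied in \cite{AS17}: there is an inner layer of width $\Lambda^{-1/4}$, governed by the system of \cite{BLWZ,BTWW}.

For $\omega>0$, Aftalion and Sourdis \cite{AS19} treated the two limits by geometric singular perturbation theory, assuming that $c$ tends in a regular way to a fixed $c_0\in(0,\frac12)$. They constructed solutions within $O(\Lambda^{-1/2})$ of an explicit profile as $\Lambda\to\infty$, and within $O(\sqrt{\Lambda-1})$ of another one as $\Lambda\to1$. They left open the regime in which $\Lambda$ is large and $c$ is small. Aftalion, Farina and Nguyen \cite{AFN} then proved existence, uniqueness and monotonicity for all $0<c<\frac12$, and showed that positive solutions are constant when $c\ge\frac12$. Later work concerns symmetry in higher dimensions \cite{WZ1} and the shape of the orbit near the wells of a fixed potential \cite{WZ2}. The solution is known explicitly when $\Lambda=3$, see \cite{DMZ}.

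Our aim is to describe the solution of \eqref{sys}--\eqref{bc} in the whole range \eqref{range}, with errors of exact order.

\subsection{Main results}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with an \emph{absolute} constant $C$, and $A\asymp B$ if $A,B\ge0$ and $A\lesssim B\lesssim A$. The norm $\|\cdot\|$ is that of $L^\infty(\R)$. We set
\[
\ep=\frac1{\Lambda+1},\quad \beta=\frac{\Lambda-1}{\Lambda+1},\quad \theta=\frac{\Lambda-3}{\Lambda+1},\quad
\kappa=1-2c,\quad b=\sqrt{1+2c},\quad \ell=(c+\sqrt\ep)^{1/2},
\]
and use the coordinates $S=u+v$, $D=u-v$.

All our approximations belong to one family. For $\vartheta\in[-1,1]$ and $\lambda>0$, let $P_{\vartheta,\lambda}$ be the pair $(u,v)$ whose coordinates are given by the quadrature
\begin{equation}\label{profile}
S=T_\vartheta(D):=\sqrt{b^2-\vartheta(\kappa-D^2)},\qquad
D'=\Phi_{\vartheta,\lambda}(D):=\frac{\lambda(\kappa-D^2)}{\sqrt{1+T_\vartheta'(D)^2}},\qquad D(0)=0 .
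\end{equation}
(If $\vartheta=1$ and $c=0$, then $T_\vartheta=|D|$ and we read $T_\vartheta'^2\equiv1$.) The main profile is
\[
(u_*,v_*)=P_{\theta,\sqrt\beta},
\]
with coordinates $S_*,D_*$. It runs along the conic $u^2+v^2+(\Lambda-1)uv=1+\omega$.

\begin{thm}\label{thmMain}
For all $\Lambda$ and $c$ as in \eqref{range}, the positive solution of \eqref{sys}--\eqref{bc} satisfies
\begin{equation}\label{main}
\|(u,v)-(u_*,v_*)\|\asymp\eta:=\frac{\ep|\theta|\beta\kappa^2}{\ell^3}
\asymp\frac{|\Lambda-3|\,(\Lambda-1)\,(1-2c)^2}{\Lambda^3\,(c+\Lambda^{-1/2})^{3/2}} .
\end{equation}
Furthermore, let $\nu>0$ be given by $2\nu^2=\Lambda+1-\sqrt{(\Lambda+1)^2-8(\Lambda-1)(1-4c^2)}$. Then, on $\R$,
\begin{equation}\label{decay}
\kappa-(u-v)^2\asymp\kappa e^{-\nu|x|},\qquad u'-v'\asymp\sqrt\beta\,\kappa e^{-\nu|x|},
\end{equation}
\begin{equation}\label{defects}
0\le uv-c\lesssim\frac{\ep\kappa e^{-\nu|x|}}{(\ell+|u-v|)^2},\qquad 0\le1-u^2-v^2\lesssim\beta\kappa e^{-\nu|x|}.
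\end{equation}
\end{thm}

The two limit profiles of \cite{AS19} also belong to the family. The first is $(u_\infty,v_\infty)=P_{1,1}$. For $c>0$ it is given by
\[
u_\infty'=\frac{u_\infty^2-u_\infty^4-c^2}{\sqrt2\sqrt{u_\infty^4+c^2}},\qquad u_\infty(0)=\sqrt c,\qquad v_\infty=\frac c{u_\infty},
\]
and for $c=0$ it consists of the positive and negative parts of $\tanh(x/\sqrt2)$. The second is
\[
(u_1,v_1)=P_{-1,\sqrt{(\Lambda-1)/2}}=\left(\cos\frac\varphi2,\sin\frac\varphi2\right)(x\sqrt{\Lambda-1}),
\qquad \varphi'=2c-\sin\varphi,\quad\varphi(0)=\frac\pi2 .
\]

\begin{thm}\label{thmLimits}
For every $c\in[0,\frac12)$,
\begin{align}
\|(u,v)-(u_\infty,v_\infty)\|&\asymp\frac{\sqrt{1-2c}}{\Lambda\,(c+\Lambda^{-1/2})^{3/2}}&&\text{if }\Lambda\ge3,\label{strong}\\
\|(u,v)-(u_1,v_1)\|&\asymp(\Lambda-1)\sqrt{1-2c}&&\text{if }1<\Lambda\le3.\label{weak}
\end{align}
\end{thm}

\begin{rem}
For fixed $c\in(0,\frac12)$ the true errors are thus $\Lambda^{-1}$ and $\Lambda-1$, the squares of the bounds in \cite{AS19}. (There the profile is taken at $c_0$ rather than at $c$, which contributes a further error of order $|c-c_0|$.) For large $\Lambda$ and $c\le\frac14$, the error \eqref{strong} has order $\Lambda^{1/2}\omega^{-3/2}$ when $\omega\ge\sqrt\Lambda$, and order $\Lambda^{-1/4}$ when $\omega\le\sqrt\Lambda$. In the same regime, \eqref{defects} and \eqref{h0} below give $\|uv-c\|\asymp\ep/\ell^2$. So the relation $uv\sim c$, expected in \cite{AS19} for small $c$, holds uniformly on $\R$ if and only if $\omega/\sqrt\Lambda\to\infty$.
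\end{rem}

Next we identify the leading term of the error. The relevant small parameter is
\[
\delta=\frac{\Lambda-1-2\omega}{(1+\omega)^2}.
\]

\begin{thm}\label{thmCorr}
There is an absolute constant $\delta_0>0$ such that, if $\delta\le\delta_0$, then uniformly on $\R$
\[
u+v=S_*+n+\tau S_*'+O(\delta\eta),\qquad u-v=D_*+\tau D_*'+O(\delta\eta),
\]
where
\[
n=\frac{2\ep S_*''}{S_*^2},\qquad \tau(x)=\int_0^x\frac{\ep(S_*''/S_*)^2-S_*'n'}{S_*'^2+D_*'^2}.
\]
\end{thm}

If $\Lambda\to1$, $\Lambda\to\infty$ or $c\to\frac12$ along a sequence, then either $\delta\to0$, or there is a subsequence on which $\Lambda\to\infty$ and $\omega/\sqrt\Lambda\to\mu\in[0,\infty)$. The last case leads to the inner problem
\begin{equation}\label{inner}
\left\{\begin{array}{l}
U''=V(UV-\mu),\qquad V''=U(UV-\mu)\qquad\text{on }\R,\\[2pt]
U,V>0,\qquad U'\ge0\ge V',\qquad UV\ge\mu,\\[2pt]
U'^2+V'^2-(UV-\mu)^2=\frac12,\qquad U(0)=V(0).
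\end{array}\right.
\end{equation}
Let $(\bar U,\bar V)$ parametrize the curve $\{UV=\mu,\ U,V\ge0\}$ at speed $1/\sqrt2$, with $\bar U-\bar V$ increasing and $\bar U(0)=\bar V(0)$.

\begin{thm}\label{thmCross}
For every $\mu\ge0$, problem \eqref{inner} has exactly one solution. The pair $Z=(U-\bar U,V-\bar V)$ is bounded and $Z(0)\ne0$. If $\Lambda\to\infty$ and $\omega/\sqrt\Lambda\to\mu$, then $\Lambda^{1/4}(u,v)(\Lambda^{-1/4}\,\cdot)\to(U,V)$ in $C^2_{loc}(\R)$, and uniformly on $\R$
\begin{equation}\label{composite}
(u,v)(x)=(u_\infty,v_\infty)(x)+\Lambda^{-1/4}\sech^2\!\Big(\frac x{\sqrt2}\Big)Z(\Lambda^{1/4}x)+o(\Lambda^{-1/4}).
\end{equation}
\end{thm}

For $\mu=0$, uniqueness in \eqref{inner} is due to \cite{BTWW}, and for $\omega=0$ the inner layer was analyzed in \cite{AS17}.

\subsection{Method of proof}
The slow manifold of \cite{AS19} loses its normal hyperbolicity as $c\to0$, so we do not perturb from a limit. We start instead from the solution provided by \cite{AFN,FSS}. The function $f=S''/S$ measures the distance to the conic and solves a scalar equation with a maximum principle. One family of barriers controls $f$ and its derivatives for all parameters. The conservation of the Hamiltonian, which is also central in \cite{AS19}, then turns the system into a first order equation for $D$ with a small error. The coordinates $u\pm v$ come from the case $\Lambda=3$, where they decouple the system \cite{DMZ,FSS}; the equation for $u+v$ was also used for a priori bounds in \cite{AFN}. Uniqueness in \eqref{inner} follows from a Gauss-Bonnet argument for the classical Jacobi metric, which turns out to be negatively curved where the orbits lie.

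\subsection{Open questions}
Our argument uses the symmetry between the two components. We do not know whether a similar profile exists for unequal intracomponent couplings, with a detuning that balances the wells. We also have no closed formula for the solution of \eqref{inner}.

\subsection{Outline of the paper}
Section \ref{secBounds} contains the a priori bounds. Theorem \ref{thmMain} is proved in Section \ref{secWhole}, Theorems \ref{thmLimits} and \ref{thmCorr} in Section \ref{secLimits}, and Theorem \ref{thmCross} in Section \ref{secCross}.

\section{A priori bounds}\label{secBounds}
We use one result from the literature. For $\omega>0$ it is contained in \cite{AFN} (see Theorem 1.1 and Proposition 1.2 there). For $\omega=0$ it is \cite[Theorems 1.1, 1.3 and Corollary 1.2]{FSS}, which builds on \cite{ABCP,AS17}.

\begin{pro}\label{known}
Under \eqref{range}, problem \eqref{sys}--\eqref{bc} has exactly one positive solution. It satisfies $u'>0>v'$, $u^2+v^2\le1$ and $uv\ge c$.
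\end{pro}

By uniqueness, $u(-x)=v(x)$. Hence $S$ is even, $D$ is odd, $|S'|<D'$, and $(S,D)\to(b,\sqrt\kappa)$ at $+\infty$. By the equations, all derivatives of $u$ and $v$ vanish at infinity.

\subsection{The equations in the new coordinates}
Put $\alpha=\Lambda-1$. We will often use $\theta=1-4\ep=2\beta-1$, $\beta=\alpha\ep$ and $8\ep\beta=1-\theta^2$. Define
\[
a=1-u^2-v^2,\quad h=uv-c,\quad m=\kappa-D^2=a+2h,\quad f=\alpha h-a,\quad g=\alpha h+a .
\]
Then $a,h,g\ge0$ and $0<m\le\kappa$. Moreover
\begin{equation}\label{alg}
h=\ep(m+f),\quad a=\beta m-2\ep f,\quad g=2\beta m+\theta f,\quad -m\le f\le\tfrac\alpha2m,
\end{equation}
and $D^2+4c\le S^2\le2$. We abbreviate $T=T_\theta$, so that $T(D)^2=\sigma+\theta D^2$ with $\sigma=4\ep(1+\omega)=4\ep+4c\beta$. System \eqref{sys} becomes
\begin{equation}\label{SD}
S''=Sf,\qquad D''=-Dg,\qquad 4\ep f=S^2-b^2+\theta m=S^2-T(D)^2 .
\end{equation}
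The Hamiltonian is constant and vanishes at infinity, which gives
\begin{equation}\label{ham}
S'^2+D'^2=a^2+2\alpha h^2=\beta m^2+2\ep f^2 .
\end{equation}
Differentiating the last relation in \eqref{SD} once and twice, we get $2\ep f'=SS'-\theta DD'$ and
\begin{equation}\label{eqf}
Lf:=-2\ep f''+(S^2+\theta^2D^2)f=R:=\theta D'^2-S'^2-2\theta\beta mD^2 .
\end{equation}

\subsection{First estimates}
\begin{lem}\label{rough}
The following hold.
\begin{itemize}
\item[(i)] $\theta S'\ge0$ for $x\ge0$, $\theta f(0)\ge0$, and $2\ep m''\le D^2m$. If $\theta=0$, then $f\equiv0$.
\item[(ii)] $2\ep f^2\le\beta m^2$ and $\frac12\beta m^2\le D'^2\le2\beta m^2$.
\item[(iii)] $S\asymp\ell+|D|$ and $|D|\lesssim\sqrt\kappa\,S$.
\item[(iv)] $S'^2\lesssim|\theta|\beta\kappa m$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $p=S'/S$ satisfies $p'+p^2=f$. Hence
\[
-2\ep(p''+2pp')+S^2p=\theta DD',\qquad p(0)=p(+\infty)=0 .
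\]
By the maximum principle, $\theta p\ge0$ for $x\ge0$, and
\begin{equation}\label{pbound}
|p|\le|\theta|\,\|DD'/S^2\| .
\end{equation}
In particular $\theta f(0)=\theta p'(0)\ge0$, and $f\equiv0$ if $\theta=0$. Also $\theta(S^2-b^2)\le0$, so that \eqref{SD} gives
\begin{equation}\label{onesided}
4\ep\theta f\le\theta^2m .
\end{equation}
Therefore $4\ep g\le(8\ep\beta+\theta^2)m=m$. Since $m''=-2D'^2+2D^2g$, we obtain $2\ep m''\le D^2m$.

(ii) In view of \eqref{ham} and $|S'|<D'$, it is enough to prove the first inequality, for $\theta\ne0$. Let $\varsigma$ be the sign of $\theta$. Put $k=\sqrt{\beta/(2\ep)}$ if $\theta>0$, and $k=2\beta$ if $\theta<0$. We claim that
\begin{equation}\label{claim}
z:=\varsigma f-km\le0 .
\end{equation}
If $4\ep k\ge|\theta|$, this is \eqref{onesided}. Otherwise $k_1=|\theta|-4\ep k\in(0,1)$, and \eqref{eqf} gives
\[
-2\ep z''+(S^2+|\theta|k_1D^2)\,\varsigma f+2\beta k_1mD^2=k_1D'^2-\varsigma S'^2 .
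\]
Suppose that $z$ has a positive maximum. At that point $\varsigma f=|f|>km$ and
\[
S^2|f|\le D'^2+S'^2=\beta m^2+2\ep f^2 .
\]
At the same point $4\ep|f|\le S^2$. Indeed, for $\theta>0$ this follows from \eqref{SD}; for $\theta<0$ we have $4\ep|f|\le1$ by \eqref{onesided}, and $S\ge b\ge1$ by (i). Hence
\[
4\ep f^2\le S^2|f|\le2\beta m^2 .
\]
In both cases this contradicts $|f|>km$, and \eqref{claim} is proved.

If $\theta>0$, we conclude from \eqref{claim}, $f\ge-m$ and $2\ep\le\beta$. If $\theta<0$, then $f\le\alpha m/2\le2\beta m$. So $|f|\le2\beta m$ and $2\ep f^2\le8\ep\beta\cdot\beta m^2\le\beta m^2$.

(iii) The second bound holds because $|D|\le S$, $|D|\le\sqrt\kappa$, and $S\ge1$ when $\kappa\le\frac12$. If $\theta\le0$ or $c\ge\frac14$, then $S\asymp1\asymp\ell$. So let $\theta>0$ and $c<\frac14$. We have $\max\{S(0),|D|\}\le S\le S(0)+|D|$, and we must show that $S(0)\asymp\ell$. By (ii),
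\[
4c\le S(0)^2=\sigma+4\ep f(0)\lesssim c+\sqrt\ep .
\]
Put $s=u(0)=v(0)$. By (ii), $v'(0)=-D'(0)/2\le-\frac18$ and $u'\le\sqrt2$. On $[0,16s]$ we thus have $v''\le\alpha u^2v\le C\alpha s^3$. Hence $0<v(16s)\le-s+C\alpha s^5$, and $s^2\gtrsim\alpha^{-1/2}\ge\sqrt\ep$.

(iv) For $|\theta|\ge\frac12$ use $S'^2\le D'^2$. For $|\theta|<\frac12$ we have $S\asymp1$, so \eqref{pbound} gives $|S'|\lesssim|\theta|\sqrt\beta\kappa$. Multiply this by $|S'|\lesssim\sqrt\beta m$.
\end{proof}

Set $x_0=(\beta\kappa)^{-1/2}$. Integrating (ii), we find for $x\ge0$
\begin{equation}\label{tanh}
\sqrt\kappa\tanh\frac{x}{\sqrt2\,x_0}\le D(x)\le\sqrt\kappa\tanh\frac{\sqrt2\,x}{x_0}.
\end{equation}
Note that $\ell\lesssim1\lesssim\ell+\sqrt\kappa$. Consequently
\begin{equation}\label{zones}
m\asymp\kappa\ \text{ on }[0,x_0],\qquad S\asymp1\ \text{ and }\ m\lesssim\kappa e^{-\sqrt2x/x_0}\ \text{ on }[x_0,\infty).
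\end{equation}
By considering $\kappa\ge\frac12$ and $\kappa<\frac12$ separately, and splitting the second integral at $\sqrt\kappa/2$, we also get
\begin{equation}\label{ints}
\int_0^{\sqrt\kappa}\frac{dD}{(\ell+D)^j}\lesssim\frac{\sqrt\kappa}{\ell^{j-1}}\quad(j=2,4),\qquad
\int_0^{\sqrt\kappa}\frac{dD}{\sqrt{\kappa-D^2}\,(\ell+D)^4}\lesssim\frac1{\ell^3}.
\end{equation}

\section{The whole range}\label{secWhole}
\subsection{Weighted estimates}
We call the parameters \emph{resonant} if $|\theta|<\frac12$ and $c<\frac14$; this region contains the only point, $\Lambda=3$ and $c=0$, at which the two decay rates at infinity coincide. In the resonant case $S$, $\kappa$, $\beta$ and $\alpha$ are all $\asymp1$. We put $r=\frac12$ in the resonant case and $r=1$ otherwise, and define
\[
M=\kappa^{1-r}m^r,\qquad \gamma=\frac{\sqrt{\beta\kappa}}{S}.
\]
Thus $m\le M\le\sqrt{\kappa m}$ and $\sqrt{\beta\kappa}\lesssim\gamma$.

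\begin{lem}\label{barrier}
Let $j\in\{2,3,4\}$. If $z\in C^2(\R)$ vanishes at $\pm\infty$ and $|Lz|\le KMS^{2-j}$ for a constant $K$, then $|z|\lesssim KMS^{-j}$.
\end{lem}

\begin{proof}
Let $B=D^2+A\ell^2$ with $A\ge1$, and $\psi=m^rB^{-j/2}$. By Lemma \ref{rough}(i), $2\ep(m^r)''\le rD^2m^r$. Moreover
\[
S^2+\theta^2D^2-rD^2\ge\tfrac14S^2 .
\]
This follows from $D^2\le S^2$ if $r=\frac12$ or $|\theta|\ge\frac12$, and from $S^2-D^2\ge4c\ge S^2/2$ if $c\ge\frac14$.

Lemma \ref{rough}(ii) gives $D'^2\lesssim m\le1$ and $g\lesssim\ep^{-1/2}$. Therefore the terms of $2\ep\psi''/\psi$ in which a derivative falls on $B$ are bounded by
\[
\frac{C\ep}{B}\left(\frac{D^2D'^2}{m}+D'^2+D^2g\right)\lesssim\frac{\ep+\sqrt\ep D^2}{A\ell^2}\le\frac{\ell^2+D^2}{A}\lesssim\frac{S^2}{A}.
\]
We fix a large absolute constant $A$. Then $L\psi\ge S^2\psi/8$ and $\psi\asymp m^rS^{-j}$, and the maximum principle concludes the proof.
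\end{proof}

\begin{pro}\label{fest}
For all parameters,
\begin{equation}\label{f01}
|f|\lesssim\frac{\beta\kappa m}{S^2},\qquad |f|+\frac{|f'|}{\gamma}\lesssim\frac{|\theta|\beta\kappa M}{S^2}.
\end{equation}
In the nonresonant case, $|f''|\lesssim|\theta|\beta\kappa m\gamma^2/S^2$ as well.
\end{pro}

\begin{proof}
By Lemma \ref{rough}, $|R|\lesssim|\theta|\beta\kappa m$. Lemma \ref{barrier} with $j=2$ gives the second bound on $f$. The first one follows from it in the nonresonant case, and from \eqref{alg} in the resonant case.

Hence $g\lesssim\beta m/S^2$. Using \eqref{SD} and Lemma \ref{rough}, we obtain
\begin{gather*}
|D'|+|S'|\lesssim\sqrt\beta m\le S\gamma,\qquad |m'|\lesssim m\gamma,\qquad |(S^2+\theta^2D^2)'|\lesssim S^2\gamma,\\
|D''|\lesssim\sqrt\beta m\gamma,\qquad |S''|\lesssim|\theta|\sqrt\beta M\gamma .
\end{gather*}
Since $mD^2=\kappa m-m^2$, these bounds show that $Lf'=R'-(S^2+\theta^2D^2)'f$ is $O(|\theta|\beta\kappa M\gamma)$. Lemma \ref{barrier} with $j=3$ gives the bound on $f'$.

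In the nonresonant case $M=m$, so $|g'|\lesssim\beta m\gamma/S^2$. One more differentiation gives
\[
|D'''|\lesssim\sqrt\beta m\gamma^2,\quad |S'''|\lesssim|\theta|\sqrt\beta m\gamma^2,\quad |m''|\lesssim m\gamma^2,\quad |(S^2+\theta^2D^2)''|\lesssim S^2\gamma^2 .
\]
Thus $|Lf''|\lesssim|\theta|\beta\kappa m\gamma^2$, and we apply Lemma \ref{barrier} with $j=4$.
\end{proof}

\subsection{Comparison with the profiles}
\begin{pro}\label{compare}
For $\vartheta\in[-1,1]$ and $\lambda\ge\sqrt\beta$,
\[
\|(u,v)-P_{\vartheta,\lambda}\|\lesssim\eta+|\vartheta-\theta|\frac\kappa\ell+\Big(\frac\lambda{\sqrt\beta}-1\Big)\sqrt\kappa .
\]
\end{pro}

\begin{proof}
By symmetry we work on $x>0$. The slope $t=T_\vartheta'(D)=\vartheta D/T_\vartheta(D)$ satisfies $|t|\le1$, and $t^2$ is a nondecreasing function of $D\in(0,\sqrt\kappa]$. In particular $\Phi=\Phi_{\vartheta,\lambda}$ is decreasing on $[0,\sqrt\kappa]$. Set
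\[
N=S-T_\vartheta(D),\qquad q=S^2-T_\vartheta(D)^2=4\ep f+(\vartheta-\theta)m,\qquad \rho=\frac{\ep|\theta|\beta\kappa^{3/2}}{S^4}.
\]
We have $|N|\le|q|/S$ and $SN'=q'/2-tD'N$. Proposition \ref{fest} therefore yields
\begin{equation}\label{N}
|N|\lesssim\frac{\ep|\theta|\beta\kappa M}{S^3}+|\vartheta-\theta|\frac mS,\qquad
|N'|\lesssim\rho\sqrt\beta M+|\vartheta-\theta|\frac{m\gamma}{S}.
\end{equation}
The velocity is $(D',S')=D'(1,t)+(0,N')$. By \eqref{ham}, its length differs from $\sqrt\beta m$ by at most $\ep f^2/(\sqrt\beta m)$. This is $O(\rho\sqrt\beta M)$, by the product of the two bounds on $f$ in \eqref{f01}. The triangle inequality now gives
\begin{equation}\label{E}
|D'-\Phi(D)|\lesssim E:=\rho\sqrt\beta M+|\vartheta-\theta|\frac{\sqrt{\beta\kappa}\,m}{S^2}+(\lambda-\sqrt\beta)m .
\end{equation}
Since $dx\asymp dD/(\sqrt\beta m)$ and $M\le\sqrt{\kappa m}$, we infer from \eqref{ints} that
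\[
\int_0^\infty E\,dx\lesssim\eta+|\vartheta-\theta|\frac\kappa\ell+\Big(\frac\lambda{\sqrt\beta}-1\Big)\sqrt\kappa .
\]
Let $S_P,D_P$ be the coordinates of the profile. As $\Phi$ is decreasing, $|D-D_P|'\le|D'-\Phi(D)|$ almost everywhere. So $|D-D_P|\lesssim\int_0^\infty E$. Finally $|S-S_P|\le|N|+|D-D_P|$, and $|N|\lesssim\eta+|\vartheta-\theta|\kappa/\ell$ by \eqref{N}.
\end{proof}

\subsection{A lower bound at the centre}
\begin{lem}\label{centre}
If $\theta\ne0$, then $f(0)/\theta\gtrsim\beta\kappa^2/\ell^2$.
\end{lem}

\begin{proof}
The function $z=S'/\theta$ is nonnegative for $x\ge0$ and solves
\[
-2\ep z''+(S^2+2\ep f)z=SDD',\qquad z(0)=0 .
\]
On $I=[0,\ell/4]$, Lemma \ref{rough} gives $D\le\sqrt2\kappa x$, $m\ge\kappa/2$, $S\asymp\ell$ and $\ep|f|\lesssim\sqrt\ep\le\ell^2$. Hence, for an absolute constant $C_1>0$,
\[
-2\ep z''+C_1\ell^2z\ge SDD'\gtrsim\beta\kappa^2\ell x\quad\text{on }I.
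\]
Since $\ep\le\ell^4$, the function $\psi=\sin(4\pi x/\ell)$ satisfies $-2\ep\psi''+C_1\ell^2\psi\lesssim\ell x$ on $I$. By comparison, $z\gtrsim\beta\kappa^2\psi$ on $I$. Thus $S(0)f(0)/\theta=z'(0)\gtrsim\beta\kappa^2/\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}
\begin{proof}
The upper bound in \eqref{main} is Proposition \ref{compare} with $(\vartheta,\lambda)=(\theta,\sqrt\beta)$. The lower bound follows from Lemma \ref{centre}, since $\sigma\lesssim\ell^2$ and
\[
|S(0)-S_*(0)|=\frac{4\ep|f(0)|}{S(0)+\sqrt\sigma}\gtrsim\eta .
\]
By \eqref{alg}, \eqref{f01} and $\ep\lesssim S^2\le2$, we have $h\lesssim\ep m/S^2$ and $a\lesssim\beta m$. Also $D'\asymp\sqrt\beta m$. So \eqref{decay} and \eqref{defects} will follow once we show that $m\asymp\kappa e^{-\nu x}$ for $x\ge0$. The definition of $\nu$ gives $\nu^2\asymp\beta\kappa$, so this is clear on $[0,x_0]$ by \eqref{zones}.

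Let $d=\sqrt\kappa-D$ and $s=b-S$. For $x\ge0$ we have $d\asymp m/\sqrt\kappa$, $|s|\le d$ and $\theta s\ge0$. The equations are
\[
d''=D(2\beta m+\theta f),\qquad s''=-Sf,
\]
where $m=2\sqrt\kappa d-d^2$ and $4\ep f=2\theta\sqrt\kappa d-2bs+s^2-\theta d^2$. Their linearization at $d=s=0$ has the symmetric matrix
\[
\frac1{2\ep}\begin{pmatrix}\kappa&-\theta b\sqrt\kappa\\-\theta b\sqrt\kappa&b^2\end{pmatrix},
\]
whose smaller eigenvalue is $\nu^2$. Since $\kappa\le b^2$, there is a corresponding eigenvector $(1,\chi)$ with $|\chi|\le1$ and $\chi$ of the sign of $\theta$ (we take $\chi=0$ if $\theta=0$). The second row reads $\theta\sqrt\kappa-\chi b=-2\ep\nu^2\chi/b$.

The function $Y=d+\chi s$ satisfies $d\le Y\le2d$ and
\[
Y''-\nu^2Y=2\beta(d^3-3\sqrt\kappa d^2)+(\chi s-\theta d)f-\frac{\nu^2\chi}{2b}(s^2-\theta d^2).
\]
For $x\ge x_0$ the right hand side is $O(\beta mY)$, by \eqref{f01} and \eqref{zones}. Thus $Y''=(\nu^2+W)Y$ with $|W|\lesssim x_0^{-2}e^{-\sqrt2x/x_0}$. The function $k=-Y'/Y=(D'+\chi S')/Y$ is positive and bounded, and
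\[
(k-\nu)'=(k+\nu)(k-\nu)-W .
\]
Integrating from $+\infty$, we get $|k-\nu|(x)\le\int_x^\infty|W|$. Hence $\int_{x_0}^\infty|k-\nu|\lesssim1$, and so $Y(x)\asymp Y(x_0)e^{-\nu(x-x_0)}$, as required.
\end{proof}

\section{The strong and weak separation limits}\label{secLimits}
\subsection{Proof of Theorem \ref{thmLimits}}
\begin{proof}
Take $(\vartheta,\lambda)=(1,1)$ if $\Lambda\ge3$ and we are proving \eqref{strong}, and $(\vartheta,\lambda)=(-1,\sqrt{\alpha/2})$ if $\Lambda\le3$ and we are proving \eqref{weak}. Put $\zeta=\lambda/\sqrt\beta-1\in(0,1)$. In the first case $\zeta\asymp|\vartheta-\theta|\asymp\ep$. In the second case $\zeta\asymp|\vartheta-\theta|\asymp\beta$ and $\ell\asymp1$. In both cases $\eta\lesssim\zeta\kappa^2/\ell^3$, and the assertion is that
\[
\|(u,v)-P_{\vartheta,\lambda}\|\asymp\zeta\sqrt\kappa/\ell^3 .
\]
The upper bound is Proposition \ref{compare}.

For the lower bound, suppose first that $\kappa\le\frac12$, so that $\ell\asymp1$. Proposition \ref{compare} gives $\|(u,v)-P_{\vartheta,\sqrt\beta}\|\lesssim\zeta\kappa$. On the other hand $P_{\vartheta,\lambda}(x)=P_{\vartheta,\sqrt\beta}((1+\zeta)x)$, and the $D$ coordinate of $P_{\vartheta,\sqrt\beta}$ has derivative $\asymp\sqrt\beta\kappa$ on $[0,2x_0]$. So the two profiles differ by $\gtrsim\zeta\sqrt\kappa$ at $x_0$. This proves the lower bound when $\kappa\le\kappa_0$, for a small absolute constant $\kappa_0$.

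For $\kappa\ge\kappa_0$ we evaluate at $x=0$. In the first case Lemma \ref{centre} gives
\begin{equation}\label{h0}
S(0)^2-4c=4h(0)=4\ep(\kappa+f(0))\gtrsim\ep\Big(\kappa+\frac{\theta\kappa^2}{\ell^2}\Big)\gtrsim\frac{\ep\kappa^2}{\ell^2},
\end{equation}
where we used that $\ell\asymp1$ if $\theta\le\frac12$. Hence $S(0)-T_1(0)\gtrsim\ep\kappa^2/\ell^3$. In the second case $f(0)\le0$, so $T_{-1}(0)^2-S(0)^2=2a(0)\ge2\beta\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thmCorr}}
\begin{proof}
We may assume $\theta\neq0$, since otherwise $\eta=0$, $n=0$ and $\tau=0$. We work on $x\ge0$ and take $\delta_0\le\frac1{20}$.

\emph{Step 1: the parameters.} Resonant parameters have $\alpha\kappa>\frac13$ and $\omega<\frac32$, hence $\delta>\frac1{20}$. So we are in the nonresonant case, and $M=m$. We always have $\sigma\ge4c$. If $c\le\frac14$, then $\ep/\sigma^2=(\alpha+2)/(16(1+\omega)^2)\le(1+\delta)/8$. It follows that $\sigma\asymp\ell^2$ and $T(D)\asymp S$. Since $\delta=16\ep\beta\kappa/\sigma^2$, we obtain
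\[
\ep\gamma^2\lesssim\delta S^2,\qquad \rho\lesssim|\theta|\delta,\qquad \ep w\lesssim\delta S^2,\qquad\text{where } w=\frac{|\theta|\beta\kappa m}{S^2}.
\]
We use the notation in the proof of Proposition \ref{compare}, with $(\vartheta,\lambda)=(\theta,\sqrt\beta)$. Define $y=y(x)$ by $D(x)=D_*(y)$, and put $\xi=y'-1=D'/\Phi(D)-1$. Then \eqref{N} and \eqref{E} give
\begin{equation}\label{xi}
|\xi|\lesssim\rho,\qquad |N|\lesssim\frac{\ep w}S,\qquad |N'|\lesssim\frac{\ep w\gamma}S=\rho\sqrt\beta m .
\end{equation}
We take $\delta_0$ so small that $x/2\le y\le2x$. By \eqref{zones} and \eqref{ints},
\begin{equation}\label{J}
\frac\rho\gamma+\int_0^x\rho\lesssim J(x):=\frac{\eta}{\sqrt\kappa}(x_0+x),\qquad\text{and so}\qquad |y-x|\lesssim J(x).
\end{equation}

\emph{Step 2: the distance to the conic.} Let $f_*=S_*''/S_*$ and $Q=T(D)^2+\theta^2D^2\asymp S^2$. Differentiate $S_*^2=\sigma+\theta D_*^2$ twice and $S_*'^2+D_*'^2=\beta(\kappa-D_*^2)^2$ once, and eliminate $D_*''$. This gives
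\begin{equation}\label{fstar}
Qf_*(y)=(\theta-t^2)\Phi^2-2\theta\beta mD^2=\theta\beta m\Big(\frac{\sigma m}{Q}-2D^2\Big).
\end{equation}
The $y$-derivatives of $m$, $D^2$, $Q$, $T(D)$ and $t$ are bounded by $C\gamma$ times $m$, $\kappa$, $Q$, $S$ and $1$, respectively. Let $G=S_*'/(S_*'^2+D_*'^2)$, so that $G(y)=t/(m\sqrt{\beta(1+t^2)})$. We deduce that, at the point $y$,
\begin{equation}\label{starbounds}
\begin{gathered}
|f_*|\lesssim w,\qquad |n'|\lesssim\rho\sqrt\beta m,\qquad |G|+\frac{|G'|}\gamma\lesssim\frac1{\sqrt\beta m},\qquad |\tau'|\lesssim\rho,\\
|S_*''|+|D_*''|\lesssim\sqrt\beta m\gamma .
\end{gathered}
\end{equation}
Subtracting \eqref{fstar} from \eqref{eqf}, and using $S^2=T(D)^2+4\ep f$, we find
\[
Q\,(f-f_*(y))=2\ep f''-4\ep f^2+\theta(D'^2-\Phi^2)-(S'^2-t^2\Phi^2).
\]
Here $D'=\Phi(1+\xi)$ and $S'=t\Phi(1+\xi)+N'$. By Proposition \ref{fest} and \eqref{xi}, each term on the right is $O(\delta wS^2)$. Since $N=4\ep f/(2T(D)+N)$ and $|N|\lesssim\delta S$, we conclude that
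\begin{equation}\label{Nn}
|f-f_*(y)|\lesssim\delta w,\qquad |N-n(y)|\lesssim\frac{\delta\ep w}{S}=\frac{\delta\rho\sqrt\beta m}{\gamma}\lesssim\delta\eta .
\end{equation}

\emph{Step 3: the shift.} Insert the above expressions for $D'$ and $S'$ into \eqref{ham}, and divide by $\beta m^2=(1+t^2)\Phi^2$. By \eqref{xi},
\[
\xi=\frac{\ep f^2}{\beta m^2}-G(y)N'+O(\rho^2).
\]
Comparing with the definition of $\tau$, and using \eqref{starbounds} and \eqref{Nn}, we get
\[
\frac d{dx}\big(y-x-\tau(y)\big)=-G(y)\,\frac d{dx}\big(N-n(y)\big)+O(\delta\rho).
\]
We integrate by parts. By \eqref{J}, \eqref{starbounds} and \eqref{Nn}, the result is $y-x-\tau(y)=O(\delta J)$. As $\|\tau'\|\lesssim\delta$, it follows that
\[
y=x+\tau(x)+O(\delta J(x)).
\]

\emph{Step 4: conclusion.} We have $D(x)=D_*(y)$ and $S(x)=S_*(y)+n(y)+O(\delta\eta)$. At points between $x$ and $y$, the quantity $\kappa-D_*^2$ is $O(\kappa e^{-x/(2x_0)})$. Also $J\|\gamma\|\lesssim\delta(1+x/x_0)$. We expand $D_*$ and $S_*$ to first order about $x$, and replace $n(y)$ by $n(x)$. By \eqref{starbounds}, the total error is bounded by
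\[
C\sqrt\beta\,\kappa\,e^{-x/(2x_0)}\,\delta\,(1+x/x_0)\,J(x)\lesssim\delta\eta .\qedhere
\]
\end{proof}

\section{The crossover regime}\label{secCross}
\subsection{Uniqueness for the inner problem}
\begin{pro}\label{unique}
Problem \eqref{inner} has at most one solution.
\end{pro}

\begin{proof}
Let $(U,V)$ be a solution and $H=UV-\mu\ge0$. Both $U$ and $V$ are convex. As $y\to+\infty$, the positive nonincreasing function $V$ has $V'\to0$, and $\int_0^\infty UH=-V'(0)<\infty$. Since $U'$ is monotone, $H^2=U'^2+V'^2-\frac12$ has a limit in $[0,\infty]$, which must be $0$. Hence $H\to0$ and $U'\to1/\sqrt2$. The same holds at $-\infty$ with $-V'$ in place of $U'$. Furthermore
\[
H''=(U^2+V^2)H+2U'V'\ge2H^2-(U'^2+V'^2)=H^2-\tfrac12 .
\]
Evaluating at the maximum of $H$, we obtain $0\le H\le1/\sqrt2$.

In this proof let $S=U+V$ and $D=U-V$. Regard $H=(S^2-D^2)/4-\mu$ as a harmonic function on the $(D,S)$ plane, and let $\phi=\frac12\log(1+2H^2)$. Then
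\[
\Delta\phi=\frac{2(1-2H^2)}{(1+2H^2)^2}|\nabla H|^2>0\qquad\text{where }0<H<1/\sqrt2 .
\]
Since $D'\ge1/\sqrt2$, the orbit is a graph $S=\Sigma(D)>|D|$ over $\R$. Its angle $\Theta=\arctan\Sigma'$ tends to $\pm\pi/4$ as $D\to\pm\infty$. From $S''=SH$, $D''=-DH$ and $S'^2+D'^2=1+2H^2$, we get along the orbit
\[
d\Theta=\phi_S\,dD-\phi_D\,dS .
\]

Suppose that two solutions have $\Sigma_1>\Sigma_2$ on a maximal interval $(p,q)$, possibly unbounded. Between the two graphs we have $0<H<1/\sqrt2$, because $H$ increases with $S$. For $p<p'<q'<q$, Green's formula gives
\[
0<\int_{p'}^{q'}\!\!\int_{\Sigma_2}^{\Sigma_1}\Delta\phi\,dS\,dD=\left[\Theta_1-\Theta_2+\int_{\Sigma_2}^{\Sigma_1}\phi_D\,dS\right]_{D=p'}^{D=q'} .
\]
Let $p'\downarrow p$ and $q'\uparrow q$. The double integral increases. At a finite endpoint the inner integral on the right vanishes, and $\Theta_1\ge\Theta_2$ at $p$ while $\Theta_1\le\Theta_2$ at $q$. At an infinite endpoint $\Theta_1-\Theta_2\to0$. The inner integral tends to $0$ there too, since $|\phi_D|\le|D|$ and $\Sigma_1-\Sigma_2\le2H_1/|D|$, where $H_1\to0$ is the value of $H$ on the first orbit. So the right hand side has a nonpositive limit, a contradiction.

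The two orbits therefore coincide. They are traversed with the same speed from the same point, so the solutions are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thmCross}}
\begin{proof}
Let $\Lambda\to\infty$ and $\omega/\sqrt\Lambda\to\mu$; such parameters exist for every $\mu\ge0$. Put $\epsilon=\Lambda^{-1/4}$. Then $c/\epsilon^2\to\mu$ and $\ell/\epsilon\to\sqrt{1+\mu}$. In this proof the constants may depend on $\mu$.

\emph{Step 1: the inner limit.} The pair $(U_\Lambda,V_\Lambda)(y)=\epsilon^{-1}(u,v)(\epsilon y)$ satisfies
\[
U_\Lambda''=-\epsilon^2aU_\Lambda+\frac\alpha\Lambda V_\Lambda\Big(U_\Lambda V_\Lambda-\frac c{\epsilon^2}\Big),\qquad
U_\Lambda'^2+V_\Lambda'^2=\frac{a^2}2+\frac\alpha\Lambda\Big(U_\Lambda V_\Lambda-\frac c{\epsilon^2}\Big)^2,
\]
and the symmetric equation for $V_\Lambda$, where $a=1-\epsilon^2(U_\Lambda^2+V_\Lambda^2)$. By Lemma \ref{rough}, $U_\Lambda(0)=V_\Lambda(0)\asymp1$ and the first derivatives are bounded. So subsequences converge in $C^2_{loc}$ to nonnegative pairs $(U,V)$ satisfying \eqref{inner}, except possibly for strict positivity. If $V$ vanished somewhere, then $\mu=0$, and the linear equation $V''=U^2V$ would force $V\equiv0$, against $V(0)>0$. The same applies to $U$. This proves existence, and Proposition \ref{unique} gives the convergence of the whole family.

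Let $S_\infty,D_\infty$ be the coordinates of $(u_\infty,v_\infty)$. Dominated convergence in the quadrature \eqref{profile} shows that $\epsilon^{-1}(u_\infty,v_\infty)(\epsilon\,\cdot)\to(\bar U,\bar V)$ locally uniformly, and that $D_\infty\to\tanh(\cdot/\sqrt2)$ uniformly. Thus
\[
Z_\Lambda(y):=\epsilon^{-1}\big[(u,v)-(u_\infty,v_\infty)\big](\epsilon y)\to Z(y)\quad\text{locally uniformly}.
\]
By \eqref{strong}, $Z$ is bounded, and by \eqref{h0}, $Z(0)\neq0$. For each fixed $K$, we also obtain \eqref{composite} on $|x|\le K\epsilon$.

\emph{Step 2: the outer region.} Fix a large $K$, and define $s$ by $D_\infty(K\epsilon+s)=D(K\epsilon)$. By \eqref{strong}, $|s|\lesssim\epsilon$, with a constant independent of $K$. For $x\ge K\epsilon$ we have $S\ge D\gtrsim K\epsilon$. Hence \eqref{N} and \eqref{E}, with $(\vartheta,\lambda)=(1,1)$, give
\[
\sup_{x\ge K\epsilon}|N|+\int_{K\epsilon}^\infty E\lesssim\frac{\ep}{(K\epsilon)^3}\lesssim\frac{\epsilon}{K^3}.
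\]
Arguing as at the end of the proof of Proposition \ref{compare}, we get
\[
|(u,v)(x)-(u_\infty,v_\infty)(x+s)|\lesssim\epsilon K^{-3}\qquad\text{for }x\ge K\epsilon .
\]
For $x\ge K\epsilon/2$ we have $T_1'(D_\infty)=1+O(c/D_\infty^2)=1+O(K^{-2})$. Therefore
\[
(u_\infty',v_\infty')(x)=\sech^2(x/\sqrt2)\,(1/\sqrt2,0)+O(K^{-2})+o(1)
\]
there. By the mean value theorem, uniformly for $y\ge K$,
\begin{equation}\label{outer}
Z_\Lambda(y)=\sech^2\Big(\frac{\epsilon y}{\sqrt2}\Big)\Big(\frac{s}{\sqrt2\,\epsilon},0\Big)+O(K^{-2})+o(1).
\end{equation}
Taking $y=K$ shows that $(s/(\sqrt2\,\epsilon),0)=Z(K)+O(K^{-2})+o(1)$. Passing to the limit at any fixed $y\ge K$ then shows that $Z(y)=Z(K)+O(K^{-2})$. Hence \eqref{outer} can be written as
\[
Z_\Lambda(y)=\sech^2(\epsilon y/\sqrt2)\,Z(y)+O(K^{-2})+o(1)\qquad\text{uniformly for }y\ge K .
\]
The region $y\le-K$ is treated by symmetry. Since $K$ is arbitrary, \eqref{composite} follows.
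\end{proof}

\begin{thebibliography}{99}
\bibitem{AFN} A. Aftalion, A. Farina and L. Nguyen, Moving planes for domain walls in a coupled system, \emph{Comm. Partial Differential Equations} 46 (2021), 1410--1439; arXiv:1907.09777.
\bibitem{AS17} A. Aftalion and C. Sourdis, Interface layer of a two-component Bose-Einstein condensate, \emph{Commun. Contemp. Math.} 19 (2017), 1650052.
\bibitem{AS19} A. Aftalion and C. Sourdis, Phase transition in a Rabi coupled two-component Bose-Einstein condensate, \emph{Nonlinear Anal.} 184 (2019), 381--397; arXiv:1812.00618.
\bibitem{ABCP} S. Alama, L. Bronsard, A. Contreras and D. Pelinovsky, Domain walls in the coupled Gross-Pitaevskii equations, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 579--610.
\bibitem{BLWZ} H. Berestycki, T.-C. Lin, J. Wei and C. Zhao, On phase-separation models: asymptotics and qualitative properties, \emph{Arch. Ration. Mech. Anal.} 208 (2013), 163--200.
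\bibitem{BTWW} H. Berestycki, S. Terracini, K. Wang and J. Wei, On entire solutions of an elliptic system modeling phase separations, \emph{Adv. Math.} 243 (2013), 102--126.
\bibitem{DMZ} N. Dror, B. A. Malomed and J. Zeng, Domain walls and vortices in linearly coupled systems, \emph{Phys. Rev. E} 84 (2011), 046602.
\bibitem{FSS} A. Farina, B. Sciunzi and N. Soave, Monotonicity and rigidity of solutions to some elliptic systems with uniform limits, \emph{Commun. Contemp. Math.} 22 (2020), 1950044; arXiv:1704.06430.
\bibitem{So} C. Sourdis, Weak separation limit of a two-component Bose-Einstein condensate, \emph{Electron. J. Differential Equations} 2018, No. 40, 1--12.
\bibitem{WZ1} L. Wu and C. Zhang, Phase transitions in two-component Bose-Einstein condensates with Rabi frequency (I): The De Giorgi conjecture for the local problem in $\R^3$, arXiv:2509.19124.
\bibitem{WZ2} L. Wu and C. Zhang, Curvature estimate for the heteroclinical solution to a Bose-Einstein condensation system, arXiv:2608.09760.
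\end{thebibliography}
\end{document}
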